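\documentclass[12pt]{elsarticle}

\usepackage{latexsym,amsfonts,amsmath,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}

\begin{document}
\begin{frontmatter}

\title{A short proof of Oswald's theorem on the Haar system in Besov function spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Oswald's classification of the Besov function spaces $B^s_{p,q,1}(I^d)$, $0<p,q<\infty$, $0<s<1/p$, according to whether the Haar wavelet system is an unconditional basis, a conditional basis, or no basis. All positive statements, for $p<1$ and $p\ge 1$ alike, follow from one inequality for arithmetic means, applied term by term to a sum of dyadic step functions. The negative statements are read off from sums of unit masses.
\end{abstract}
\end{frontmatter}

\section{Introduction}\label{sec1}
A function space in which the Haar system is a Schauder basis has to meet two competing requirements. It must be large enough to contain functions with jumps, and small enough for averaging over dyadic cubes to be a stable operation. For Besov spaces built on $L_p$ with $p<1$ the second requirement is a real restriction, since their elements need not even be integrable.

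This note concerns the Haar wavelet system $H^d$ on the cube $I^d=[0,1]^d$, $d\ge1$, and the spaces $B^s_{p,q,1}(I^d)\subset L_p(I^d)$ defined by first-order differences. Throughout,
\begin{equation}\label{PR}
0<p,q<\infty,\qquad 0<s<1/p,\qquad \sigma:=\max(0,d(1/p-1)).
\end{equation}
We reprove the main result of Oswald \cite[Theorem 1]{Os2021}. As in that paper, $H^d$ is enumerated level by level, in any order within a level, unless rearrangements are being discussed.

\begin{theo}\label{theo1}
Let the parameters be as in (\ref{PR}).\\
a) If $s>\sigma$, in particular whenever $p\ge1$, then $H^d$ is an unconditional Schauder basis of $B^s_{p,q,1}(I^d)$.\\
b) If $s=\sigma$ and $q\le p$, then $H^d$ is a Schauder basis of this space, and it is not unconditional.\\
c) If $s<\sigma$, or if $s=\sigma$ and $q>p$, then $H^d$ is not a Schauder basis of this space.
\end{theo}

The idea is to write a function as a sum of step functions, one for each dyadic level and with no cancellation required, and to view each of them as a collection of masses placed on cubes. For $s=\sigma$, the cost of such a sum is obtained by combining the masses in $\ell_p$ within a level and in $\ell_q$ across levels. Averaging over the cubes of level $k$ moves all finer masses to that one level. This is harmless precisely when $\ell_q\subset\ell_p$. For $s>\sigma$ the move gains a geometric factor, which yields unconditionality.

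We turn to earlier work. Part a) goes back to Triebel \cite{Tr1973} and Ropela \cite{Ro1976} for $d=1$ and $p,q\ge1$. For $\sigma<s<\min(1,1/p)$ it is contained in Triebel's results on distributional Besov spaces \cite{Tr1978,Tr2010}, whose limiting cases were settled by Garrig\'os, Seeger, and Ullrich \cite{GSU2019}. Outside this range of $s$ the two scales of spaces differ. The function spaces with $p<1$ were treated by Oswald in \cite{Os1981,Os2018,Os2021}.

The only complete proof of Theorem \ref{theo1} known to us is the one in \cite{Os2021}. It imports a characterization of $B^s_{p,q,1}$ by best approximations and a sharp embedding into $L_1$ from DeVore and Popov \cite{DP1988}, and applies the embedding on every dyadic cube. Part a) is then deduced from an isomorphism with a sequence space. The negative statements rest on three families of examples, whose best approximations are computed on all levels. The argument below needs no embedding theorem, best approximations, sequence space isomorphism, or description of the dual. The only theorem it quotes is Banach's general criterion for Schauder bases.

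The simplification lies in the route, and the ingredients have predecessors. Lemma \ref{lem1}, which we prove in full, is the piecewise constant case of the atomic decomposition in \cite{DP1988}. See \cite{SKO1975} for the underlying direct and inverse inequalities, and \cite{BBM2000,Sm2019} for versions with $p\ge1$. For distributional spaces, projections were estimated on the separate levels of an expansion in \cite{GSU2016,GSU2019} and \cite[Section 3]{Os2018}. The first step in Lemma \ref{lem2} is a pointwise form of an estimate in \cite[Section 3.1]{Os2021}. The examples in Sections \ref{sec42} and \ref{sec43} are adapted from \cite[Section 4]{Os2021}, see also \cite{Os2018,GSU2019}. Here their upper bounds are immediate, and their lower bounds come from explicit differences.

Section \ref{sec2} fixes the notation and contains the two lemmas. The positive statements of Theorem \ref{theo1} are proved in Section \ref{sec3}, and the negative ones in Section \ref{sec4}. Section \ref{sec5}, on which the proof does not depend, recovers some further results of \cite{Os2021} as by-products.

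\section{Definitions and auxiliary results}\label{sec2}
Functions are real-valued, $|Q|$ is the measure of $Q$, and $\|\cdot\|_p$ is the quasi-norm of $L_p=L_p(I^d)$. Positive constants $c,C$ depend only on $d,p,q,s$. We put $\gamma:=\min(p,1)$, so that $\|\cdot\|_p^\gamma$ is subadditive and $\sigma=d(1/\gamma-1)$.

\subsection{The Haar system}\label{sec21}
Let $T_k$, $k\ge0$, be the set of half-open dyadic cubes of side length $2^{-k}$ in $I^d$. Let $S_k$ be the span of their characteristic functions $\chi_Q$, and put $S:=\bigcup_kS_k$.

The system $H^d$ is the union of its levels $H_k$, $k\ge0$. Here $H_0=\{\chi_{I^d}\}$. For $k\ge1$, each cube $Q=I_1\times\dots\times I_d\in T_{k-1}$ contributes to $H_k$ the $2^d-1$ products $h=\psi_1\otimes\dots\otimes\psi_d\ne\chi_Q$, where $\psi_i$ is either $\chi_{I_i}$ or the difference of the characteristic functions of the left and right halves of $I_i$. Thus $|h|=\chi_Q$, and $H_0\cup\dots\cup H_k$ is an orthogonal basis of $S_k$. For finite $J\subset H^d$ and $f\in S$ set
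$$
P_Jf:=\sum_{h\in J}\lambda_h(f)h,\qquad \lambda_h(f):=\|h\|_2^{-2}\int_{I^d}fh\,dx.
$$
For $J=H_0\cup\dots\cup H_k$ this is the operator $P_k$ which replaces $f$ by its mean value on each cube of $T_k$.

\subsection{Function spaces}\label{sec22}
For $y\in\mathbb{R}^d$ let $\Delta_yf(x):=f(x+y)-f(x)$ if both $x$ and $x+y$ lie in $I^d$, and $\Delta_yf(x):=0$ otherwise. With $\omega(t,f)_p:=\sup_{|y|\le t}\|\Delta_yf\|_p$, the quasi-Banach space $B:=B^s_{p,q,1}(I^d)$ consists of the $f\in L_p$ with finite quasi-norm
$$
\Big(\|f\|_p^q+\int_0^1\big(t^{-s}\omega(t,f)_p\big)^q\,\frac{dt}{t}\Big)^{1/q}.
$$
We discretize it by setting
$$
\omega_0(f):=\|f\|_p,\qquad \omega_k(f):=\sup_{|y|_\infty\le2^{-k}}\|\Delta_yf\|_p,\quad k\ge1.
$$
The modulus $\omega(t,f)_p$ is nondecreasing in $t$ and at most $C\|f\|_p$. For $k\ge1$, the number $\omega_k(f)$ lies between its values at $t=2^{-k}$ and $t=\sqrt d\,2^{-k}$. Hence
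$$
\|f\|:=\big\|(2^{ks}\omega_k(f))_{k\ge0}\big\|_{\ell_q}
$$
is an equivalent quasi-norm on $B$, and we use it from now on.

For $\varepsilon>0$ and a non-negative sequence $a=(a_l)_{l\ge0}$ we have the familiar convolution inequality
\begin{equation}\label{Conv}
\sum_{k\ge0}\Big(\sum_{l\ge0}\big(2^{-\varepsilon|k-l|}a_l\big)^\gamma\Big)^{q/\gamma}\le C_\varepsilon\|a\|_{\ell_q}^q.
\end{equation}
Indeed, by summing a geometric series, the $k$-th term on the left is at most $C_\varepsilon\sup_l 2^{-\varepsilon q|k-l|/2}a_l^q$. Replace the supremum by a sum, and sum over $k$.

\subsection{Piecewise constant decompositions}\label{sec23}
By a \emph{decomposition} of $f$ we mean an $L_p$-convergent series $f=\sum_{l\ge0}u_l$ with $u_l\in S_l$. Its \emph{cost} is $\|a\|_{\ell_q}$, where $a_l:=2^{ls}\|u_l\|_p$.

\begin{lem}\label{lem1}
a) Every decomposition of $f$ satisfies $\|f\|\le C\|a\|_{\ell_q}$.\\
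b) Every $f\in B$ has a decomposition with $\|a\|_{\ell_q}\le C\|f\|$, which is a finite sum if $f\in S$.
\end{lem}
{\bf Proof}. a) Let $k>l$ and $|y|_\infty\le2^{-k}$. Denote by $U$ the set of points within distance $2^{-k}$ of the boundary of their cube in $T_l$. If $\Delta_yu_l(x)\ne0$, then $x$ and $x+y$ lie in different cubes of $T_l$, so both belong to $U$. Since $U$ fills at most the fraction $2d\,2^{l-k}$ of each cube,
$$
\|\Delta_yu_l\|_p^p\le C\int_U|u_l|^p\,dx\le C2^{l-k}\|u_l\|_p^p.
$$
For $k\le l$ we just use $\omega_k(u_l)\le C\|u_l\|_p$. In both cases
$$
2^{ks}\omega_k(u_l)\le C2^{-\varepsilon|k-l|}a_l,\qquad \varepsilon:=\min(s,1/p-s)>0.
$$
As $\omega_k(f)^\gamma\le\sum_l\omega_k(u_l)^\gamma$, the claim follows from (\ref{Conv}).

b) Let $k\ge1$. In each $Q\in T_k$ choose a point $z_Q$ at which the function $z\mapsto\int_Q|f(x)-f(z)|^p\,dx$ does not exceed its mean value over $Q$. Then $f_k:=\sum_{Q\in T_k}f(z_Q)\chi_Q$ satisfies
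\begin{align*}
\|f-f_k\|_p^p&\le2^{kd}\sum_{Q\in T_k}\int_Q\int_Q|f(x)-f(z)|^p\,dx\,dz\\
&\le2^{kd}\int_{|y|_\infty\le2^{-k}}\|\Delta_yf\|_p^p\,dy\le2^d\omega_k(f)^p.
\end{align*}
With $f_0:=0$ the resulting bound also holds for $k=0$. Hence $f_k\to f$ in $L_p$, and the functions $u_0:=0$, $u_l:=f_l-f_{l-1}$ form a decomposition with $\|u_l\|_p\le C(\omega_{l-1}(f)+\omega_l(f))$, $l\ge1$. Its cost is at most $C\|f\|$. If $f\in S_m$, then $f_k=f$ for $k>m$. \hfill$\Box$

\medskip
Part a) shows that $S\subset B$. Applied to the tails of the series in b), it also shows that $S$ is dense in $B$.

\subsection{Schauder basis property}\label{sec24}
A sequence $(x_n)$ in a quasi-Banach space is a \emph{Schauder basis} if each element is the sum of exactly one series $\sum_nc_nx_n$. It is \emph{unconditional} if all its rearrangements are Schauder bases. Banach's criterion, which does not require local convexity (see \cite[Section 2.6]{Ro1985}), says that a linearly independent sequence with dense span is a Schauder basis if and only if the projections $\sum_nc_nx_n\mapsto\sum_{n\le m}c_nx_n$, $m\ge1$, are uniformly bounded on that span. Therefore a given enumeration of $H^d$ is a Schauder basis of $B$ if and only if
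\begin{equation}\label{Unif}
\|P_Jf\|\le K\|f\|,\qquad f\in S,
\end{equation}
holds with one constant $K$ for all its initial segments $J$. The next lemma is all we need to know about the size of these projections.

\begin{lem}\label{lem2}
Let $J$ be a subset of $H_k$, or the union of such a subset with all levels below $k$. Then
$$
\|P_Ju\|_p\le C2^{(l-k)\sigma}\|u\|_p,\qquad u\in S_l,\quad l\ge k.
$$
\end{lem}
{\bf Proof}. Put $j:=\max(k-1,0)$. If $h\in H_k$ is supported on $Q\in T_j$, then $|\lambda_h(u)h|\le\chi_QP_j|u|$. At most $2^d-1$ such $h$ share a support, and the levels below $k$, if present, contribute $P_ju$. Thus $|P_Ju|\le2^dP_j|u|$.

Let $c_1,\dots,c_M$ be the values of $|u|$ on the $M=2^{(l-j)d}$ cubes of $T_l$ inside $Q\in T_j$. Since $\gamma\le1$ and $\gamma\le p$,
$$
\frac1M\sum_{i=1}^Mc_i\le\frac1M\Big(\sum_{i=1}^Mc_i^\gamma\Big)^{1/\gamma}\le M^{1/\gamma-1}\Big(\frac1M\sum_{i=1}^Mc_i^p\Big)^{1/p}.
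$$
Taking $p$-th powers, multiplying by $|Q|$, and summing over $Q$, we obtain $\big\|P_j|u|\big\|_p\le2^{(l-j)\sigma}\|u\|_p$. \hfill$\Box$

\section{Proofs: Sufficient conditions}\label{sec3}
Let $f\in S$. Take the finite decomposition $f=\sum_lu_l$ from Lemma \ref{lem1} b), so that $\|a\|_{\ell_q}\le C\|f\|$, and denote its tails by $t_k:=\sum_{l\ge k}u_l$. If $J$ and $k$ are as in Lemma \ref{lem2}, then $P_Jt_k\in S_k$, and applying that lemma to each term gives
\begin{equation}\label{Tail}
2^{ks}\|P_Jt_k\|_p\le Cb_k,\qquad b_k:=\Big(\sum_{l\ge k}\big(2^{-(l-k)(s-\sigma)}a_l\big)^\gamma\Big)^{1/\gamma}.
\end{equation}

\subsection{The case $s=\sigma$, $q\le p$}\label{sec31}
Here $\gamma=p$, because $\sigma=s>0$. Hence $b_k\le\|a\|_{\ell_p}\le\|a\|_{\ell_q}$. Let $J$ be an initial segment whose last element lies in $H_k$. Then $P_Ju_l=u_l$ for $l<k$, so
$$
P_Jf=\sum_{l<k}u_l+P_Jt_k.
$$
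By (\ref{Tail}), this is a decomposition of cost at most $C\|a\|_{\ell_q}$. Lemma \ref{lem1} a) gives (\ref{Unif}), and thus the basis property in Theorem \ref{theo1} b).

\subsection{Unconditionality for $s>\sigma$}\label{sec32}
Let $J\subset H^d$ be any finite set. Since $H_k$ is orthogonal to $u_l$ for $l<k$,
$$
P_Jf=\sum_{k\ge0}P_{J\cap H_k}t_k.
$$
By (\ref{Tail}) and by (\ref{Conv}) with $\varepsilon=s-\sigma$, this is a decomposition of cost at most $C\|b\|_{\ell_q}\le C\|a\|_{\ell_q}$. Lemma \ref{lem1} a) gives (\ref{Unif}) for every enumeration, which proves Theorem \ref{theo1} a).

\section{Proofs: Necessary conditions}\label{sec4}
Now $s\le\sigma$, so that $p<1$ and $\sigma=d(1/p-1)$. The \emph{unit mass} $\delta_Q:=|Q|^{-1}\chi_Q$ on a cube $Q\in T_l$ belongs to $S_l$ and satisfies
\begin{equation}\label{Mass}
2^{ls}\|\delta_Q\|_p=2^{l(s-\sigma)}.
\end{equation}
For $k\le l$, its average $P_k\delta_Q$ is the unit mass on the cube of $T_k$ containing $Q$. We write $\delta_l$ for the unit mass on $D_l:=[0,2^{-l})^d$, and $e_1:=(1,0,\dots,0)$.

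\subsection{The case $s<\sigma$}\label{sec41}
By (\ref{Mass}) and Lemma \ref{lem1} a), $\|\delta_l\|\to0$ as $l\to\infty$. Since $P_0\delta_l=\chi_{I^d}$ for all $l$, condition (\ref{Unif}) fails already for $J=H_0$.

\subsection{The case $s=\sigma$, $q\le p$}\label{sec42}
We exhibit a rearrangement which is not a basis. In each of the ranges $n<k\le2n$, $n=2,4,8,\dots$, list the levels $H_k$ with even $k$ before those with odd $k$. Then
$$
J:=(H_0\cup H_1\cup\dots\cup H_n)\cup(H_{n+2}\cup H_{n+4}\cup\dots\cup H_{2n})
$$
is an initial segment. As $P_{H_k}\delta_{2n}=\delta_k-\delta_{k-1}$ for $1\le k\le2n$, we have
$$
g:=P_J\delta_{2n}=\sum_{k=n}^{2n}(-1)^k\delta_k.
$$
Fix $k$ with $n\le k\le2n$, and let $y=2^{-k-1}e_1$. For $x$ in the cube $y+D_{k+1}$ we have $x\in D_k\setminus D_{k+1}$ and $x+y\in D_{k-1}\setminus D_k$. So only the $k$-th term of $g$ differs at these two points, and $|\Delta_yg(x)|=2^{kd}$. It follows that
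$$
2^{ks}\omega_k(g)\ge2^{k\sigma}\,2^{kd}\,|D_{k+1}|^{1/p}=2^{-d/p}.
$$
Hence $\|P_J\delta_{2n}\|\ge cn^{1/q}$, whereas $\|\delta_{2n}\|\le C$ by (\ref{Mass}) and Lemma \ref{lem1} a). Thus (\ref{Unif}) fails for this rearrangement, and Theorem \ref{theo1} b) is proved.

\subsection{The case $s=\sigma$, $q>p$}\label{sec43}
Let $k\ge1$ and $N=2^{kd}$. Give the cubes $Q_1,\dots,Q_N$ of $T_k$ signs $\theta_i=\pm1$ in a chessboard pattern. Inside $Q_i$ choose a cube $R_i\in T_{k+i}$, and put
$$
f:=\sum_{i=1}^N\theta_i\delta_{R_i},\qquad\mbox{so that}\qquad P_kf=N\sum_{i=1}^N\theta_i\chi_{Q_i}.
$$
The terms of $f$ lie on different levels, so $\|f\|\le CN^{1/q}$ by (\ref{Mass}) and Lemma \ref{lem1} a). For $y=2^{-k}e_1$ we have $|\Delta_yP_kf|=2N$ on a set of measure $1-2^{-k}\ge1/2$. Therefore
$$
\|P_kf\|\ge2^{k\sigma}\omega_k(P_kf)\ge c2^{k\sigma}N=cN^{1/p}.
$$
Since $q>p$, this contradicts (\ref{Unif}) as $k\to\infty$. Together with Section \ref{sec41}, it proves part c) and completes the proof of Theorem \ref{theo1}. \hfill$\Box$

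\section{Remarks and extensions}\label{sec5}
The results from which Theorem \ref{theo1} is derived in \cite{Os2021} can be recovered in a few lines.

\subsection{The dual space}\label{sec51}
Lemma \ref{lem2} with $J=H_0$, applied to $|u_l|$, gives $\|u_l\|_1\le C2^{l(\sigma-s)}a_l$. Summing over $l$ and using Lemma \ref{lem1} b), we see that $B$ embeds continuously into $L_1$ if $s>\sigma$, or if $s=\sigma$ and $q\le1$. In particular, in cases a) and b) of Theorem \ref{theo1} the basis coefficients of every $f\in B$ are the usual integrals $\lambda_h(f)$.

For all other parameters in (\ref{PR}) the dual of $B$ is trivial, so that $B$ has no Schauder basis of any kind \cite[Theorem 2]{Os2021}. Oswald's argument takes the following form. If $0\ne\phi\in B'$, then by density and scaling we may assume $\phi(\delta_Q)=1$ for some $m$ and some $Q\in T_m$. For each $l>m$, the function $\delta_Q$ is an arithmetic mean of unit masses of level $l$, and $\phi$ is at least $1$ on one of them. Adding $n$ such masses from consecutive levels, we get from (\ref{Mass}) and Lemma \ref{lem1} a)
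$$
n\le C\|\phi\|_{B'}\Big(\sum_{l=m+1}^{m+n}2^{l(s-\sigma)q}\Big)^{1/q}.
$$
This is false for large $n$ if $s<\sigma$, or if $s=\sigma$ and $q>1$.

\subsection{Haar coefficients}\label{sec52}
Let $s>\sigma$ and $f\in S$. By Section \ref{sec32} and Lemma \ref{lem1} a), the cost of the decomposition $f=\sum_kP_{H_k}f$ is comparable to $\|f\|$. Using on each cube the equivalence of quasi-norms in dimension $2^d-1$, we conclude that $\|f\|$ is comparable to
$$
\Big(\sum_{k\ge0}2^{k(s-d/p)q}\Big(\sum_{h\in H_k}|\lambda_h(f)|^p\Big)^{q/p}\Big)^{1/q}.
$$
Passing to completions yields the isomorphism of $B$ with a weighted $\ell_q(\ell_p)$ space stated in \cite[Theorem 3]{Os2021}.

\end{document}
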